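\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oT}{\overline{T}}
\newcommand{\opsi}{\overline{\psi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

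\begin{document}

\title{The variety of Bethe subspaces of a toric arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complement of a toric arrangement parametrizes a family of Bethe subspaces. We describe the closure $\cB$ of this family in the Grassmannian for every toric arrangement. We construct its normalization and give necessary and sufficient combinatorial conditions for $\cB$ to be normal and to be smooth. Whenever $\cB$ is smooth, it is the minimal De Concini--Gaiffi wonderful model. For a root system, Ilin and Rybnikov proved that this model maps finitely onto $\cB$, and bijectively in classical types. We show that their map is always unramified and is an isomorphism exactly in classical types, and we compute all singularities of $\cB$ in exceptional types. Finally, we classify the arrangements of subtori for which $\cB$ is smooth. They are the products of classical root arrangements and of the arrangements $D_n^k$ lying between $D_n$ and $C_n$.
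\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bethe subspaces}
Let $\Lambda$ be a lattice of rank $n$, let $T=\Hom(\Lambda,\bc^\times)$, and let $\fh=\Hom(\Lambda,\bc)$. A \emph{toric arrangement} is a finite family of hypersurfaces
$$T_a=\{u_a=1\},\qquad u_a=c_ae^{\chi_a},\quad c_a\in\bc^\times,\quad \chi_a\in\Lambda\setminus\{0\}\qquad(a\in\cA).$$
Its complement is denoted by $T^{reg}$. Consider the vector space $V=\fh\oplus\bc^{\cA}$. We write $\tau(h)$ for the elements of the first summand and $t_a$ for the basis of the second. The \emph{Bethe subspace} $Q(C)\subset V$ of a point $C\in T^{reg}$ consists of the Hamiltonians
$$BH(C,h)=\tau(h)-\sum_{a\in\cA}\frac{u_a(C)}{u_a(C)-1}\,\chi_a(h)\,t_a,\qquad h\in\fh .$$
This defines a map $\psi:T^{reg}\to Gr(n,V)$. Our subject is the \emph{Bethe variety}
$$\cB=\overline{\psi(T^{reg})}\subset Gr(n,V).$$
We always assume that the $\chi_a$ generate $\Lambda$. Passing to the sublattice that they generate does not change $\cB$.

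The main example is the arrangement $\{e^\alpha=1\}_{\alpha\in\Phi^+}$ of a reduced root system $\Phi$. Then $V$ is the space of generators of the trigonometric holonomy Lie algebra of Toledano Laredo \cite{tl}, and the subspaces $Q(C)$ are abelian. They give the quadratic parts of Bethe subalgebras in Yangians, see \cite{ir}. Other arrangements arise from quantum multiplication by divisors on hypertoric varieties \cite{p}.

\subsection{Wonderful models}
Let $\Sigma$ be the fan cut out in $\Hom(\Lambda,\mathbb R)$ by the hyperplanes $\chi_a=0$, and let $\oT$ be its toric variety. It is normal and projective, but may be singular. A \emph{layer} $Y$ is a connected component of an intersection of some of the $T_a$. We regard $\cA_Y=\{a\mid Y\subset T_a\}$ as the matroid of the vectors $\chi_a$.

Let $\oT'$ be a smooth toric variety whose fan subdivides $\Sigma$. The \emph{minimal wonderful model} over $\oT'$ is the closure of $T^{reg}$ in $\prod_Y Bl_{\overline Y}\oT'$, where $Y\ne T$ runs over the layers with connected $\cA_Y$. It is smooth \cite{dcp,dcg}. For a root system, $\oT$ itself is smooth, and the minimal model over it is denoted by $X_\Phi$.

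Ilin and Rybnikov \cite[Theorem A]{ir} proved that $\psi$ extends to a finite, generically bijective morphism $X_\Phi\to\cB$, which is bijective in classical types. They also observed that it is not injective for $G_2$. This identifies $\cB$ up to normalization. In type $A_n$ one knows that $\cB\simeq X_\Phi\simeq\overline M_{0,n+3}$, by Aguirre, Felder and Veselov \cite{afv1}. For hypertoric arrangements with smooth $\oT$, Peters \cite{p} extended $\psi$ to the wonderful model of a larger building set.

\subsection{The Bethe variety of an arbitrary arrangement}
Let $X\subset\oT\times\cB$ be the closure of the graph of $\psi$, with projections $\pi:X\to\oT$ and $\opsi:X\to\cB$. We will see that $X$ is an explicit blow-up of $\oT$. We call the arrangement
\begin{itemize}
\item \emph{saturated} if, for every chamber $\sigma$ of $\Sigma$, the monoid $\sigma^\vee\cap\Lambda$ is generated by the vectors $\pm\chi_a$ that it contains;
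\item \emph{atomic} if distinct layers $Y$ have distinct sets $\cA_Y$;
\item \emph{hereditary} if, whenever $\cA_Y$ is connected, so is its contraction $\cA_Y/F$ by every flat $F\subsetneq\cA_Y$.
\end{itemize}

\begin{thmA}
The following statements hold for every toric arrangement.
\begin{enumerate}
\item The morphism $\opsi:X\to\cB$ is the normalization of $\cB$.
\item It is unramified if and only if the arrangement is saturated. It is an isomorphism if and only if the arrangement is saturated and atomic.
\item The variety $X$ is smooth if and only if $\oT$ is smooth and the arrangement is hereditary. In this case $X$ is the minimal wonderful model over $\oT$.
\item The map $\psi$ extends to the minimal wonderful model over every $\oT'$. The extension is finite if and only if $\oT'=\oT$ and the arrangement is hereditary.
\end{enumerate}
In particular, $\cB$ is smooth if and only if $\oT$ is smooth and the arrangement is saturated, atomic and hereditary.
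\end{thmA}

All limit subspaces and all fibers of $\opsi$ are described in Proposition~\ref{pr:fibers}.

\begin{rem}
For a hyperplane arrangement the analogue of $\cB$ is Kapranov's visible contour \cite{ka}. It is always normal, by Hacking, Keel and Tevelev \cite{hkt,te}, and our Lemma~\ref{le:chart} is a variant of their transversality argument. The hereditary condition is due to Feichtner and Sturmfels \cite[Theorem 5.3]{fs}, who used it to compare Bergman complexes with nested set complexes. For Coxeter arrangements see \cite{arw,afv2}. The other two conditions have no counterpart for hyperplanes.
\end{rem}

\subsection{Root systems}
For a root system $\Psi$, let $M_\Psi$ be the product of the minimal projective De Concini--Procesi models of its irreducible components. An element of an adjoint torus is \emph{isolated} if the roots equal to $1$ on it have full rank.

\begin{thmB}
Let $\Phi$ be an irreducible reduced root system.
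\begin{enumerate}
\item We have $X=X_\Phi$, and $\opsi:X_\Phi\to Gr(n,V)$ is unramified.
\item It is a closed embedding if and only if $\Phi$ has type $A_n,B_n,C_n$ or $D_n$.
\item In exceptional types the singular locus of $\cB$ is a disjoint union of varieties $M_\Psi$ and, for $\Psi=A_2^3$ in $E_8$, $M_\Psi\times\bp^1$. Here $\Psi$ is the root system of an isolated element of order $m\ge3$ in the adjoint torus of an exceptional parabolic subsystem of $\Phi$. For $m=3,4,6$, the variety $\cB$ has two smooth branches glued transversally along this locus. For $m=5$ it has four smooth branches and is not seminormal.
\end{enumerate}
\end{thmB}

The precise form of (3) is Theorem~\ref{th:local}, which gives the complete local rings.

\subsection{Arrangements of subtori with smooth Bethe variety}
Suppose that the $T_a$ are distinct subtori. Such an arrangement is given by a finite set $\Phi=-\Phi$ of primitive vectors generating $\Lambda$. For $0\le k\le n$ put
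$$D_n^k=\{\pm e_i\pm e_j\mid 1\le i<j\le n\}\cup\{\pm2e_i\mid i\le k\},$$
considered in the lattice that it generates. Thus $D_n^0=D_n$ and $D_n^n=C_n$.

\begin{thmC}
The Bethe variety of an arrangement of subtori is smooth if and only if $\Phi$ is a direct sum of sets of the types $A_n$, $B_n$ and $D_n^k$.
\end{thmC}

By Theorem A, these are exactly the arrangements of subtori for which $\psi$ extends to a closed embedding of a wonderful model. Arrangements with smooth $\oT$ correspond to finite Weyl groupoids \cite{crt}. Our proof uses basic facts about Weyl groupoids, but not their computer-assisted classification \cite{ch2}.

\subsection{Plan of the paper}
Section 2 contains the Pl\"ucker coordinates of Bethe subspaces and the local structure of $\oT$. Section 3 treats the linear local model. Theorems A, B and C are proved in Sections 4, 5 and 6. In Section 7 we extend the description of the Bethe bundle in \cite[Theorem B]{ir} to all toric arrangements, and show that the log canonical bundle of $X$ is always very ample.

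\section{Bethe subspaces and the variety $\oT$}

\subsection{Notation}
Put $z_a=1-u_a$. For $I\subset\cA$ let $z_I=\prod_{a\in I}z_a$, and let $\chi_I=\prod_{a\in I}\chi_a$, a polynomial on $\fh$. We write $\bz I$ and $\bq I$ for the spans of the vectors $\chi_a$, $a\in I$. If $B$ is independent and $\chi_a\in\bq B$, the numbers $m_{ab}$ are defined by $\chi_a=\sum_{b\in B}m_{ab}\chi_b$.

With $\tau'(h)=\tau(h)-\sum_a\chi_a(h)t_a$ we have
\begin{equation}\label{eq:BH}
BH(C,h)=\tau'(h)+\sum_{a\in\cA}\frac{\chi_a(h)}{z_a(C)}\,t_a .
\end{equation}
The subspace $Q(C)$ determines all $z_a(C)$, so $\psi$ is injective. Replacing $u_a$ by $u_a^{-1}$ changes $\psi$ by a linear automorphism of $V$. Therefore, when we work in the affine chart $\oT_\sigma$ of a chamber $\sigma$, we may assume that all $\chi_a$ lie in $\sigma^\vee$.

\begin{lem}\label{le:plucker}
Up to nonzero constants and repetitions, the nonzero Pl\"ucker coordinates of $\psi$ are the functions $z_I^{-1}$ with $I\subset\cA$ independent. The coordinate ring of the affine chart $\cB_B\subset\cB$ on which the coordinate $z_B^{-1}$ does not vanish is generated by
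$$z_b\ \ (b\in B),\qquad z_a^{-1}\ \ (\chi_a\notin\bq B),\qquad z_b/z_a\ \ (\chi_a\in\bq B,\ m_{ab}\neq0).$$
\end{lem}

\begin{proof}
By \eqref{eq:BH}, $Q(C)$ is the row space of a matrix whose columns are a fixed basis of $\fh^*$ and the vectors $\chi_a/z_a$. This gives the first claim. A standard chart of the Grassmannian has as coordinates the ratios of the minors that differ from the given one in a single column. Here these ratios are multiples of $1$, of $z_b$, of $z_a^{-1}$ with $B\cup\{a\}$ independent, or of $z_b/z_a$ with $(B\setminus\{b\})\cup\{a\}$ independent. They are products of the listed functions, and each listed function is a ratio of minors.
\end{proof}

\begin{lem}\label{le:u}
The map $u=(u_a)$ extends to a finite morphism $\oT\to(\bp^1)^{\cA}$. The following are equivalent: the arrangement is saturated; $u$ is a closed embedding; $u$ is unramified at the $T$-fixed points.
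\end{lem}

\begin{proof}
On each affine chart, $u_a$ or $u_a^{-1}$ is regular. On the orbit of a cone $\sigma$, the function $u_a$ is $0$, $\infty$ or invertible according to whether $\chi_a$ is positive, negative or zero inside $\sigma$. Hence $u(y)$ determines the orbit of $y$. The $\chi_a$ vanishing on $\sigma$ span $\sigma^\perp$, so $u$ has finite fibers and is finite.

Let $\sigma$ be a chamber, with all $\chi_a\in\sigma^\vee$. Then $\oT_\sigma=u^{-1}(\bc^{\cA})$, so the first two conditions are equivalent. They imply the third. If $u$ is unramified at the fixed point of $\oT_\sigma$, the monomials $u_a$ generate the maximal ideal of this point, since it is their only common zero. Thus every nonzero element of $\sigma^\vee\cap\Lambda$ is the sum of some $\chi_a$ and another element of $\sigma^\vee\cap\Lambda$. By induction the $\chi_a$ generate this monoid.
\end{proof}

\subsection{Local structure}\label{ss:local}
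Let $y$ be a point of $\oT$, or of a toric variety whose fan subdivides $\Sigma$. Put
$$\cA_y=\{a\mid u_a(y)=1\},\qquad \Lambda_y=\Lambda\cap\bq\cA_y,\qquad F_y=\{a\mid\chi_a\in\Lambda_y\}.$$
If $y$ lies in the orbit of the cone $\sigma$, then $\Lambda_y\subset\sigma^\perp$. A splitting $\Lambda=\Lambda_y\oplus\Lambda'$ therefore identifies the affine chart of $\sigma$ with $T_y\times S$, where $T_y=\Hom(\Lambda_y,\bc^\times)$ and $S$ is a normal affine toric variety. The $u_a$ with $a\in F_y$ are functions on $T_y$. For any basis $B$ of $\cA_y$, the $z_b$, $b\in B$, are local coordinates on $T_y$ at the image of $y$.

The exponential map identifies an analytic neighborhood of $y$ with an open subset of $\fh_y\times S$, where $\fh_y=\Hom(\Lambda_y,\bc)$, so that $u_a=\exp\chi_a$ for $a\in\cA_y$. Thus $z_a$ is a unit multiple of $\chi_a$ for $a\in\cA_y$, while $z_a^{-1}$ is regular at $y$ for $a\notin\cA_y$. The assignment $Y\mapsto\cA_Y$ is a bijection between the layers with $y\in\overline Y$ and the flats of $\cA_y$. Near $y$, the ideal of $\overline Y$ is generated by the $\chi_a$ with $a\in\cA_Y$.

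\section{Gaudin subspaces and the linear model}

\subsection{Definition of the model}
Let $(\chi_a)_{a\in E}$ be nonzero linear forms spanning the dual of an $r$-dimensional space $W$. A point $w\in W$ at which none of them vanishes defines the \emph{Gaudin subspace}
$$G(w)=\Bigl\{\sum_{a\in E}\frac{\chi_a(h)}{\chi_a(w)}\,t_a\ \Big|\ h\in W\Bigr\}\subset\bc^E .$$
Let $\widetilde W\subset W\times Gr(r,\bc^E)$ be the closure of the graph of $G$. Since $G$ is invariant under scaling, the fiber of $\widetilde W$ over $0$ is the closure $\cG_E$ of the set of Gaudin subspaces. The nonzero Pl\"ucker coordinates of $G$ are multiples of $\chi_B^{-1}$, where $B$ runs over the bases of $E$. So $\widetilde W$ is the blow-up of the fractional ideal $\cL_E$ generated by these functions. It is covered by the charts
$$\widetilde W_B=\Spec\bc[\chi_b,\ \chi_b/\chi_a\mid b\in B,\ m_{ab}\ne0].$$

\begin{lem}\label{le:chart}
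Let $x_a$, $a\in E$, be independent variables, and put $R_B=\bc[x_b,\ x_b/x_a\mid b\in B,\ m_{ab}\ne0]$. Then $\Spec R_B$ is a normal toric variety. The formulas $x_b=\chi_b$ for $b\in B$ and $x_a=\chi_a/f_a$ for $a\notin B$ define an open embedding
$$\widetilde W_B\times(\bc^\times)^{E\setminus B}\hookrightarrow\Spec R_B,$$
where the $f_a$ are the coordinates on the second factor. Hence $\widetilde W$ is normal. Its scheme-theoretic fiber over $0$ is reduced, and is a divisor if $E$ is connected.
\end{lem}

\begin{proof}
Each exponent vector of a generator of $R_B$ has at most one entry $1$, at most one entry $-1$, and no other nonzero entries. These vectors therefore form a totally unimodular matrix. By Carath\'eodory's theorem they generate the monoid of lattice points in their cone, so $R_B$ is normal.

The formulas define an isomorphism of function fields, with $f_a=\sum_bm_{ab}x_b/x_a\in R_B$ and $x_b/x_a=f_a\chi_b/\chi_a$. Hence $R_B[f_a^{-1}]=\cO(\widetilde W_B)[f_a^{\pm1}]$, which gives the open embedding.

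The fiber over $0$ is defined by the $x_b$. They generate the positive degree part of $R_B$, so $R_B/(x_b)$ is the domain $\bc[x_b/x_a\mid m_{ab}\neq0]$. If $E$ is connected, the graph on $E$ with an edge $ab$ for each $m_{ab}\ne0$ is connected. Then this domain has dimension $|E|-1$.
\end{proof}

For a flat $H\subset E$, let $I_H$ be the ideal generated by the $\chi_a$, $a\in H$.

\begin{lem}\label{le:principal}
Let $\cO$ be a local domain over $\bc[W]$ in which all $\chi_a$ are nonzero.
\begin{enumerate}
\item If $I_H\cO$ is principal for every connected flat $H$, then $\cL_E\cO$ is principal.
\item The converse holds if $H/F$ is connected for all flats $F\subsetneq H$ with $H$ connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on the rank. The ideal $\cL_E$ is the product of the ideals of the components of $E$, so we may assume that $E$ is connected. Let $s$ generate $I_E\cO$, and let $\fm$ be the maximal ideal. Then $F=\{a\mid\chi_a\in s\fm\}$ is a proper flat, and $\chi_a/s$ is a unit for $a\notin F$. For a basis $B$ of $E$, extend $B\cap F$ to a basis $B'$ of $F$. Then $\chi_B$ divides $\chi_{B'}s^{r-\rk F}$, and the quotient is a unit if $B\supset B'$. Hence $\cL_E\cO=s^{\rk F-r}\cL_F\cO$, which is principal by induction.

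(2) Let $\chi_B^{-1}$ generate $\cL_E\cO$. Then
\begin{equation}\label{eq:div}
\chi_a\text{ divides }\chi_b\text{ whenever }m_{ab}\neq0 .
\end{equation}
We show by induction that the existence of a basis with this property implies the claim. Again we may assume that $E$ is connected. Since $\sum_bm_{ab}\chi_b/\chi_a=1$, for each $a$ there is $b\in B$ with $m_{ab}\neq0$ such that $\chi_b/\chi_a$ is a unit.

Divide $E$ into classes of associated elements of $\cO$. Let $K_1,\dots,K_p$ be the classes that are minimal for divisibility, and let $F$ be the union of the others. By \eqref{eq:div}, $F$ lies in the span of $B\cap F$, and $K_i$ lies in the span of $B\cap(F\cup K_i)$. By the previous paragraph no element of $K_i$ lies in the span of $F$. So $F$ is a flat and $E/F=K_1\oplus\dots\oplus K_p$, whence $p=1$. Thus $I_H\cO$ is principal if $H$ meets $K_1$. All other flats lie in $F$, and the induction hypothesis applies to $F$ with the basis $B\cap F$.
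\end{proof}

\begin{lem}\label{le:smooth}
If $E$ is connected and $\widetilde W$ is smooth along its fiber over $0$, then $E/F$ is connected for every flat $F\neq E$.
\end{lem}

\begin{proof}
By Lemma~\ref{le:chart}, $I_E$ defines a reduced divisor on $\widetilde W$, which is Cartier by smoothness. So the rational map $\widetilde W\dashrightarrow\bp(W)$ is regular.

Suppose that $E/F=K_1\oplus K_2$ with $K_1,K_2$ nonempty, and let $F^\perp=W_1\oplus W_2$ be the dual decomposition. Choose a basis $B=B_0\cup B_1\cup B_2$, where $B_0$ is a basis of $F$ and $B_i\subset K_i$. For generic $v_i\in W_i$ and $v\in W$, consider the curves
$$w_c(t)=t(v_1+cv_2)+t^2v,\qquad c\in\bc^\times .$$
Let $m_{ab}\neq0$ and $t\to0$. If $a\in F$, then $b\in B_0$ and $\chi_b/\chi_a$ tends to $\chi_b(v)/\chi_a(v)$. If $a\in K_i$, then $b\in B_0\cup B_i$ and $\chi_b/\chi_a$ tends to $\chi_b(v_i)/\chi_a(v_i)$. So all these curves have the same limit in $\widetilde W_B$. Their limits $[v_1+cv_2]$ in $\bp(W)$ are distinct, a contradiction.
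\end{proof}

\section{The variety $X$ and the map $\opsi$}

Let $\cL$ be the fractional ideal on $\oT$ generated by the $z_I^{-1}$ with $I$ independent.

\begin{prop}\label{pr:X}
The variety $X$ is the blow-up of $\oT$ in $\cL$. Over an analytic neighborhood of $y\in\oT$ it is isomorphic to $\widetilde{\fh}_y\times S$, where $\widetilde\fh_y$ is the linear model of $\cA_y$. In particular, $X$ is normal, and its points are the pairs $(y,G)$ with $y\in\oT$ and $G\in\cG_{\cA_y}$.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{le:plucker}. By \S\ref{ss:local}, near $y$ the ideal $\cL$ is generated by the $\chi_B^{-1}$, where $B$ runs over the bases of $\cA_y$. Now apply Lemma~\ref{le:chart}.
\end{proof}

The next proof rescales the Hamiltonians, as is done for root systems in \cite[Section 5]{ir}.

\begin{prop}\label{pr:fibers}
For $x=(y,G)\in X$ we have
\begin{equation}\label{eq:Q}
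\opsi(x)=G\oplus\Bigl\{\tau'(h)+\sum_{a\notin F_y}\frac{\chi_a(h)}{z_a(y)}\,t_a\ \Big|\ h\in\Lambda_y^\perp\Bigr\}.
\end{equation}
Two points $(y,G)$ and $(y',G')$ have the same image if and only if
$$\cA_y=\cA_{y'},\qquad G=G',\qquad u_a(y)=u_a(y')\ \text{ for all }a\notin F_y .$$
\end{prop}

\begin{proof}
Let $x$ lie in the chart of a basis $B\subset\cA_y$. Choose $h_b\in\fh$ with $\chi_{b'}(h_b)=\delta_{bb'}$ for $b,b'\in B$. The vectors $z_bBH(C,h_b)$ are regular at $x$, with values
$$g_b=\sum_{a\in\cA_y}m_{ab}\,\frac{\chi_b}{\chi_a}(x)\,t_a .$$
These form a basis of $G$. The vectors $BH(C,h)$ with $h\in\Lambda_y^\perp$ are also regular at $x$, and their values form the second summand of \eqref{eq:Q}. The sum is direct and has dimension $n$, which proves \eqref{eq:Q}.

We recover $G$ as $\opsi(x)\cap\bc^{\cA}$. Since $\sum_bg_b=\sum_{a\in\cA_y}t_a$, the set $\cA_y$ is the support of $G$. The image of $\opsi(x)$ in $V/\bc^{\cA_y}$ then determines $z_a(y)^{-1}$ for all $a\notin F_y$. Conversely, these data determine \eqref{eq:Q}.
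\end{proof}

\subsection{Proof of Theorem A(1) and (2)}
By \S\ref{ss:local}, a point $y\in\oT$ lies in the closure of a layer $Y$ with $\cA_Y=\cA_y$. The functions $u_a$, $a\in F_y$, are constant on $Y$. There are finitely many layers, so by Proposition~\ref{pr:fibers} the point $\opsi(y,G)$ leaves finitely many possibilities for $u(y)$, and only one if the arrangement is atomic. By Lemma~\ref{le:u}, $\opsi$ is finite, and it is injective for a saturated atomic arrangement. It is birational because $\psi$ is injective. Since $X$ is normal, (1) follows.

Near a $T$-fixed point we have $X=\oT$, and $\opsi$ is given by the functions $z_a^{-1}$, by Lemma~\ref{le:plucker} with $B=\emptyset$. So if $\opsi$ is unramified, the arrangement is saturated by Lemma~\ref{le:u}.

Conversely, let the arrangement be saturated, and let $x=(y,G)$ lie in the chart of a basis $B\subset\cA_y$. Then $\opsi(x)\in\cB_B$. Let $\mathfrak n\subset\cO_{X,x}$ be the ideal generated by the maximal ideal of $\opsi(x)$. It contains $z_a^{-1}-z_a(y)^{-1}$ for $a\notin F_y$. It also contains the local coordinates $z_b$ of $T_y$, hence $u_a-u_a(y)$ for $a\in F_y$. By Lemma~\ref{le:u} it contains $\fm_y$. As $X$ is a subvariety of $\oT\times\cB$, we get $\mathfrak n=\fm_x$, so $\opsi$ is unramified. If the arrangement is also atomic, then $\opsi$ is finite, bijective and unramified, hence an isomorphism.

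Finally, suppose that $Y\ne Y'$ are layers with $\cA_Y=\cA_{Y'}$. They are cosets of the same subtorus. Choose a cocharacter $\lambda$ of this subtorus that pairs nontrivially with all $\chi_a\notin\bq\cA_Y$. For $C\in Y$ and $C'\in Y'$, let $y,y'\in\oT$ be the limits of $\lambda(t)C$ and $\lambda(t)C'$ as $t\to0$. Then $\cA_y=\cA_{y'}=\cA_Y$, and $u_a(y)=u_a(y')\in\{0,\infty\}$ for $a\notin F_y$. Some character in $\Lambda_y$ separates $Y$ from $Y'$, so $y\neq y'$. By Proposition~\ref{pr:fibers}, $\opsi$ is not injective. \qed

\subsection{Proof of Theorem A(3) and (4)}
Let $X'$ be the minimal wonderful model over $\oT'$. It is the blow-up of the product of the ideals of the $\overline Y$ with connected $\cA_Y$, and each of these ideals is invertible on $X'$. Apply \S\ref{ss:local} and Lemma~\ref{le:principal}(1) to the analytic local rings of $X'$. We find that $\cL$ is invertible on $X'$. This gives a birational morphism $X'\to X$, and hence the extension of $\psi$.

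Suppose that $\oT$ is smooth, $\oT'=\oT$, and the arrangement is hereditary. By Lemma~\ref{le:principal}(2), the ideals of these $\overline Y$ are invertible on $X$. This gives the inverse morphism, so $X=X'$. In particular, $X$ is smooth and $X'\to\cB$ is finite.

Suppose that $X$ is smooth. Then $\oT$ is smooth at its fixed points, and therefore everywhere. Lemma~\ref{le:smooth}, applied over a general point of each layer, shows that the arrangement is hereditary.

If $X'\to\cB$ is finite, then $X'=X$ by (1). So $X$ is smooth and the arrangement is hereditary. No blow-up takes place over the fixed points of $\oT$, so $\oT'\to\oT$ is an isomorphism over their neighborhoods. By equivariance, $\oT'=\oT$. \qed

\begin{example}
Take all $c_a=1$. The characters $(1,0),(1,1),(1,3)$ give an arrangement that is not saturated. A unimodular arrangement is saturated and atomic, so its Bethe variety is normal. The unimodular arrangement $e_1,e_2,e_3,e_1-e_3,e_2-e_3$ is not hereditary, as one sees by contracting $e_3$. Its Bethe variety is normal and singular.
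\end{example}

\section{Root systems}

Let $\Phi$ be an irreducible reduced root system, $\Lambda$ its root lattice and $\cA=\Phi^+$. For $y\in\oT$ put $\Phi_y=\pm\cA_y$. This is again a root system.

\begin{prop}\label{pr:root}
The arrangement is saturated and hereditary. Hence $X=X_\Phi$ and $\opsi$ is unramified.
\end{prop}

\begin{proof}
The monoid of a chamber is freely generated by the simple roots. A flat $F$ of an irreducible root system is spanned by a part of some base. The remaining simple roots form a basis of the contraction by $F$, and the highest root has all coordinates nonzero in this basis. So the contraction is connected. Now apply Theorem A.
\end{proof}

The first part of statement (2) below is the classical description of Borel and de Siebenthal \cite{bds}.

\begin{lem}\label{le:isolated}
Let $y\in T$.
\begin{enumerate}
\item If $y$ is not isolated, the roots outside $\bq\Phi_y$ generate $\Lambda$.
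\item If $y\neq1$ is isolated, its order $m$ is a coefficient of the highest root, and every coefficient greater than $1$ occurs. The elements $y'\in T$ with $\Phi_{y'}=\Phi_y$ are the powers $y^l$, $l\in(\bz/m)^\times$. For each primitive $m$-th root of unity $\zeta$, the roots with $e^\alpha(y)=\zeta$ span $\fh^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a base such that $\bq\Phi_y$ is spanned by a proper part of it. Join any simple root by a path in the Dynkin diagram to a simple root outside $\bq\Phi_y$. The partial sums along the path, starting from the latter end, are roots outside $\bq\Phi_y$. They generate all simple roots on the path.

(2) Let $\theta=\sum m_k\alpha_k$ be the highest root. Up to the Weyl group, isolated elements are the exponentials of the vertices of the fundamental alcove. So we may take $y=\exp(2\pi i\,\omega_k^\vee/m_k)$. Then $\Phi_y$ has the base $\{-\theta\}\cup\{\alpha_j\mid j\ne k\}$. The group $\Lambda/\bz\Phi_y$ is cyclic of order $m=m_k$, and $y$ is a faithful character of it. The same applies to $y'$, and the faithful characters are the $y^l$.

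The set of roots with $e^\alpha(y)=e^{2\pi i/m}$ contains $\alpha_k$ and is stable under the Weyl group of $\Phi_y$. The components of $\Phi_y$ span pairwise nonisomorphic irreducible representations of this group. Since the extended Dynkin diagram is connected, $\alpha_k$ has a nonzero projection to each of them. So this set spans $\fh^*$. For other $\zeta$, apply this to a suitable $y^l$.
\end{proof}

\subsection{Special points}\label{ss:special}
Let $y\in\oT$. Choose a base $\Delta$ whose chart $\bc^\Delta\subset\oT$ contains $y$, and use the corresponding positive roots. Put $I=\{\alpha\in\Delta\mid e^\alpha(y)\neq0\}$. For each connected component $J$ of $I$, the point $y$ defines an element $y_J$ of the adjoint torus $T_J=\Hom(\bz J,\bc^\times)$ of $\Phi_J$. We call $y$ \emph{special of order $m$} if some $y_J$ is isolated of order $m\ge3$. Such a $J$ has exceptional type, so it is unique. The possibilities for $\Psi=\Phi_y\cap\Phi_J$ are:
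$$
\begin{array}{c|cccc}
J&m=3&m=4&m=5&m=6\\ \hline
G_2&A_2&&&\\
F_4&A_2^2&A_3A_1&&\\
E_6&A_2^3&&&\\
E_7&A_5A_2&A_3^2A_1&&\\
E_8&A_8,\ E_6A_2&A_7A_1,\ D_5A_3&A_4^2&A_5A_2A_1
\end{array}
$$
Let $J'\subset\Delta\setminus J$ be the set of neighbors of $J$. Near a special point $y$, the set $Z\subset\oT$ of special points is given by
\begin{equation}\label{eq:Z}
e^\alpha=e^\alpha(y)\quad(\alpha\in J),\qquad e^\alpha=0\quad(\alpha\in J').
\end{equation}
We have $J\cup J'=\Delta$ except for $E_6\subset E_8$, where one simple root remains. So $Z$ is a disjoint union of points and, in this last case, projective lines.

Near a component of $Z$, the ideal $\cL$ is, up to an invertible factor, the pullback from $T_J$ of the corresponding ideal of $\Psi$. The linear model of $\Psi$ is the minimal De Concini--Procesi model, by Lemma~\ref{le:principal}. Its fiber over $0$ is $M_\Psi$, with the reduced structure by Lemma~\ref{le:chart}. So the scheme $\pi^{-1}(Z)$ is smooth, with components $M_\Psi$ over the points and $M_\Psi\times\bp^1$ over the lines.

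\begin{cor}\label{co:fibers}
Let $x=(y,G)\in X_\Phi$. If $y$ is not special, then $x$ is the only point in its fiber of $\opsi$. If $y$ is special of order $m$, this fiber consists of the points $x_l=(y_l,G)$, $l\in(\bz/m)^\times$, where $y_l$ is obtained from $y$ by replacing $y_J$ with $y_J^l$.
\end{cor}

\begin{proof}
The conditions of Proposition~\ref{pr:fibers} force $y'$ to lie in the $T$-orbit of $y$. They then become separate conditions on the components of $I$. By Lemma~\ref{le:isolated}, they say that $y'_J=y_J$ if $y_J$ is not isolated, and that $y'_J$ generates the same cyclic group as $y_J$ if it is.
\end{proof}

This proves Theorem B(1) and (2), and shows that the singular locus of $\cB$ is $\opsi(\pi^{-1}(Z))$. It remains to see how the branches meet.

\begin{thm}\label{th:local}
Let $x\in X_\Phi$ lie over a special point $y$ of order $m$. Put $\cO=\widehat{\cO}_{X_\Phi,x}$, let $\fa\subset\cO$ be the ideal of $\pi^{-1}(Z)$, and let $A=\widehat\cO_{\cB,\opsi(x)}$.
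\begin{enumerate}
\item If $m=3,4,6$, then $A\simeq\{(f,g)\in\cO\times\cO\mid f-g\in\fa\}$.
\item If $m=5$, then $A\simeq\cO\oplus\fa\epsilon\oplus\fa^2\epsilon^2\oplus\fa\epsilon^3\subset\cO[\epsilon]/(\epsilon^4-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x$ lie in the chart of a basis $B\subset\cA_y$, and put $\Gamma=(\bz/m)^\times$. By \eqref{eq:Z}, the ideal $\fa$ is generated by the $z_b$ with $b\in B\cap\Psi$ and the $e^\alpha$ with $\alpha\in J'$.

For $l\in\Gamma$ define $\gamma_l\in T$ by $e^\alpha(\gamma_l)=e^\alpha(y)^{l-1}$ for $\alpha\in J$, and $e^\alpha(\gamma_l)=1$ for $\alpha\in\Delta\setminus J$. Translation by $\gamma_l$ takes $y$ to $y_l$ and fixes $u_a$ for all $a\in\Psi\cup\Phi_{\Delta\setminus J}$, in particular for $a\in\cA_y$. So it lifts to an isomorphism of germs $(X,x)\simeq(X,x_l)$. In this way $A$ becomes a subring of $\prod_l\widehat\cO_{X,x_l}=\cO^\Gamma$.

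Among the generators in Lemma~\ref{le:plucker} are the functions $z_b$, the functions $z_b/z_a$ with $a\in\cA_y$, and the functions $z_\alpha^{-1}$ with $\alpha\in\Delta\setminus F_y$. They are fixed by all $\gamma_l$. After subtracting their values at $x$, they generate $\fm_x$. Hence $A$ contains the diagonal copy of $\cO$. As an $\cO$-algebra, $A$ is generated by the remaining functions that are not fixed. Using $z_{-a}^{-1}=1-z_a^{-1}$, we may take them to be
\begin{itemize}
\item[(i)] $z_b/z_a$, where $b\in B\cap\Psi$, $a\in\Phi_J\setminus\Psi$ and $m_{ab}\neq0$;
\item[(ii)] $u_a$, where the support of $a\in\Phi^+$ meets both $J$ and $J'$.
\end{itemize}
In (ii) we used that roots have connected support, and we replaced the unit $z_a^{-1}$ by $u_a$. All these elements lie in $\fa\cO^\Gamma$.

(1) Here $\Gamma=\{\pm1\}$. A subring of $\cO\times\cO$ containing the diagonal has the form $\{(f,g)\mid f-g\in\mathfrak b\}$ for an ideal $\mathfrak b$. We have seen that $\mathfrak b\subset\fa$.

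Let $b\in B\cap\Psi$, and let $\zeta$ be a primitive $m$-th root of unity. By Lemma~\ref{le:isolated} there is $a\in\Phi_J$ with $u_a(y)=\zeta$ and $m_{ab}\neq0$. The two components of $z_b/z_a$ differ by $z_b$ times a function whose value at $x$ is $(1-\zeta)^{-1}-(1-\zeta^{-1})^{-1}\neq0$. So $z_b\in\mathfrak b$.

Let $\alpha\in J'$. Taking sums along paths starting at $\alpha$, we see that the elements $\mu\in\bz J$ with $\alpha+\mu\in\Phi$ generate $\bz J$. Since $y_J^2\neq1$, one of them has $e^\mu(y)^2\neq1$. The two components of $e^{\alpha+\mu}$ differ by $(1-e^\mu(y)^{-2})e^\mu e^\alpha$. So $e^\alpha\in\mathfrak b$, and $\mathfrak b=\fa$.

(2) Here $J=\Delta$ and $\fa=\fm_y\cO$, and only generators of type (i) occur. Let $\epsilon$ be a faithful character of $\Gamma\simeq\bz/4$, so that $\cO^\Gamma=\cO[\epsilon]/(\epsilon^4-1)$. Denote by $A'$ the subring in the statement. It contains $\fa^2\cO^\Gamma$. If $u_a(y)=e^{2\pi id/5}$, then
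$$z_b/z_a\equiv z_b\bigl(\tfrac12+\kappa_d\bigr)\pmod{\fa^2\cO^\Gamma},\qquad\kappa_d(l)=\tfrac i2\cot\tfrac{\pi dl}5 .$$
The $\kappa_d$ are odd functions on $\Gamma$, so they lie in $\bc\epsilon\oplus\bc\epsilon^3$. They span this space, since the matrix $(\cot\frac{\pi dl}5)_{d,l=1,2}$ has determinant $-\cot^2\frac\pi5-\cot^2\frac{2\pi}5\neq0$. By Lemma~\ref{le:isolated}, every pair $(b,d)\in B\times\Gamma$ occurs among the generators. Therefore
$$A\subset A'=A+\fa^2\cO^\Gamma .$$
For $f,g\in\fa$, multiply two elements of $A$ that are congruent to $f\epsilon$ and $g\epsilon$ modulo $\fa^2\cO^\Gamma$. This gives $\fa^2\epsilon^2\subset A+\fa^3\cO^\Gamma\subset A+\fa A'$. Since $\fa^2\cO^\Gamma\subset\fa^2\epsilon^2+\fa A'$, we get $A'=A+\fa A'$. By Nakayama's lemma, $A=A'$.
\end{proof}

In case (2), for $f\in\fa\setminus\fa^2$ the element $f\epsilon^2$ is not in $A$, although its square and its cube are. So $\cB$ is not seminormal there. Theorem B is proved.

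\section{Classification of smooth Bethe varieties}

\subsection{Crystallographic sets}\label{ss:cryst}
In this section $\Phi=-\Phi$ is a finite set of primitive vectors generating $\Lambda$. We call them roots. A \emph{flat} is an intersection of $\Phi$ with a subspace, and it is \emph{irreducible} if its matroid is connected.

The variety $\oT$ is smooth and the arrangement is saturated exactly when $\Phi$ is \emph{crystallographic}. This means that the roots positive on any chamber are nonnegative integer combinations of a basis $\Delta\subset\Phi$ of $\Lambda$, called a \emph{base}. Let $F$ be a flat. Looking at the chambers next to a general point of $F^\perp$, one sees that $F$ is crystallographic in $\Lambda\cap\bq F$, and that each base of $F$ extends to a base of $\Phi$.

Crystallographic sets are the root systems of finite Weyl groupoids \cite{cu}. A base $\{\alpha_i\}$ has a Cartan matrix, with $c_{ii}=2$ and $c_{ij}=-\max\{k\mid\alpha_j+k\alpha_i\in\Phi\}$. Crossing the $i$-th wall replaces each $\alpha_j$ by $\alpha_j-c_{ij}\alpha_i$. We use two results of Cuntz and Heckenberger.
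\begin{itemize}
\item The set $\Phi$ is irreducible if and only if the Cartan matrix of any one base is indecomposable \cite[Proposition 4.6]{ch1}. Consequently, if $\Phi$ is irreducible, each proper irreducible flat lies in an irreducible flat of rank greater by one.
\item If no wall crossing changes the Cartan matrix, then $\Phi$ is an ordinary root system \cite[Theorem 3.3]{ch1}. This applies if all flats of rank at most $3$ are ordinary root systems, because the new value of $c_{jk}$ is computed in the flat spanned by $\alpha_i,\alpha_j,\alpha_k$.
\end{itemize}

We call $\Phi$ \emph{half-integral} if $(\Lambda\cap\bq I)/\bz I$ is killed by $2$ for every independent $I\subset\Phi$.

\begin{lem}\label{le:half}
The arrangement of a crystallographic set $\Phi$ is atomic if and only if $\Phi$ is half-integral.
\end{lem}

\begin{proof}
The components of $\bigcap_{\alpha\in I}T_\alpha$ correspond to the characters of $(\Lambda\cap\bq I)/\bz I$. We have $\cA_Y=\cA_{Y^{-1}}$, so in the atomic case each of these characters is its own inverse. Conversely, let $\Phi$ be half-integral. A root in $\bq\cA_Y$ takes the value $1$ on $Y$ if it lies in $\pm\cA_Y$, and the value $-1$ otherwise. These roots generate $\Lambda\cap\bq\cA_Y$, so $\cA_Y$ determines $Y$.
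\end{proof}

\begin{prop}\label{pr:Dnk}
The Bethe variety of $D_n^k$ is smooth.
\end{prop}

\begin{proof}
For $n\le2$ these sets are classical root systems, so let $n\ge3$. Up to sign changes, a general point of a chamber has coordinates $v_{i_1}>\dots>v_{i_n}>0$. A base consists of the roots $e_{i_j}-e_{i_{j+1}}$ together with $2e_{i_n}$ if $i_n\le k$, or $e_{i_{n-1}}+e_{i_n}$ if $i_n>k$. So $D_n^k$ is crystallographic. The root $e_{i_1}+e_{i_2}$ has all coordinates nonzero in this base.

The roots equal to $1$ at a point of $T$ form a direct sum of systems of type $A$ and at most two sets $D_m^l$. The argument of Proposition~\ref{pr:root} therefore shows that the arrangement is hereditary.

View a set $I$ of roots as a signed graph, with $2e_i$ as a loop. A connected component either generates, after sign changes, a lattice $\{\sum x_i=0\}$ on its vertices, or generates a lattice containing $2e_i$ for all its vertices $i$. Hence $2(\bz^n\cap\bq I)\subset\bz I$, and $D_n^k$ is half-integral. Now apply Lemma~\ref{le:half} and Theorem A.
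\end{proof}

The Bethe variety of a direct sum is the product of the Bethe varieties of the summands. Together with Theorem B, this proves one direction of Theorem C.

\subsection{The polytope of a flat of corank one}
From now on we assume that $\cB$ is smooth. By Theorem A and Lemma~\ref{le:half}, $\Phi$ is crystallographic and half-integral, and all contractions of its irreducible flats by smaller flats are connected. We use only these three properties. They are inherited by flats.

Let $\Phi_0$ be a flat of corank one and put $\Lambda_0=\bz\Phi_0$. Fix an isomorphism $\Lambda/\Lambda_0\simeq\bz$, and let $\Phi_j$ be the set of roots of degree $j$. By half-integrality, $\Phi_j$ is empty for $|j|>2$. Let $P$ be the convex hull of $\Phi_1$. A \emph{coweight} of $\Phi_0$ is a surjection $\omega:\Lambda_0\to\bz$ whose kernel is spanned by roots.

\begin{lem}\label{le:P}
\begin{enumerate}
\item[(a)] The edges of $P$ are parallel to roots of $\Phi_0$, and $\Phi_2\subset2P$.
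\item[(b)] If $\Phi$ is irreducible, then $\dim P=\rk\Phi_0$. If $F\subset\Phi_0$ is an irreducible flat and a translate of $\bq F$ contains two points of $\Phi_1$, then this translate is affinely spanned by points of $\Phi_1$.
\item[(c)] Let $\omega$ be a coweight. Then $|\omega|\le2$ on $\Phi_1-\Phi_1$. If $\omega$ takes the value $2$ on $\Phi_0$ or on $\Phi_1-\Phi_1$, then $\omega(\gamma-2\beta)$ is even for all $\gamma\in\Phi_2$ and $\beta\in\Phi_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each base $\Delta_0$ of $\Phi_0$ extends to a base of $\Phi$ by a root $\beta\in\Phi_1$, and then $\Phi_j\subset j\beta+\bz_{\ge0}\Delta_0$ for $j=1,2$. So a linear function positive on $\Delta_0$ attains its minimum on $P$ only at $\beta$, and its values on $\frac12\Phi_2$ are at least this minimum. Both claims follow.

(b) Let $H$ be the flat spanned by the edge directions of $P$. By (a), all roots of nonzero degree become proportional in $\Phi/H$. If $H\ne\Phi_0$, this makes $\Phi/H$ disconnected. For the second claim, apply the first to the flat spanned by $F$ and the two points, which is irreducible.

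(c) The kernel of $\omega$ has a basis of roots. Identify $\Lambda/\ker\omega$ with $\bz^2$ so that $\beta\mapsto(0,1)$ and $\mu\mapsto(\omega(\mu),0)$ for $\mu\in\Lambda_0$. By half-integrality, the quotient of $\bz^2$ by any two independent images of roots is killed by $2$. Applied to $(0,1)$ and $(d,1)$, this gives $|d|\le2$.

Suppose that $\gamma\mapsto(p,2)$ with $p$ odd. The parity of $p$ does not depend on $\beta$. If $(2,0)$ is the image of a root, we obtain the quotient $\bz/4$. If $(0,1)$ and $(2,1)$ are images of roots, we obtain quotients of the odd orders $|p|$ and $|p-4|$, which cannot both equal $1$. Both cases are impossible.
\end{proof}

\begin{lem}\label{le:rank3}
An irreducible flat of rank $2$ has type $A_2$ or $B_2$. An irreducible flat of rank $3$ has type $A_3$, $B_3$, $C_3$, $D_3^1$ or $D_3^2$.
\end{lem}

\begin{proof}
In rank $2$ the coordinates of positive roots in a base are at most $2$. The vectors $(1,2)$ and $(2,1)$ are not both roots, since they generate a sublattice of index $3$. Consecutive roots generate the lattice, so either of them forces $(1,1)$ to be a root. This proves the first claim. It has the following consequence:
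\begin{equation}\label{eq:mod2}
\parbox{0.8\textwidth}{if $\alpha\neq\pm\beta$ are roots with $\alpha-\beta\in2\Lambda$, then they span a flat of type $B_2$, and $(\alpha\pm\beta)/2$ are roots.}
\end{equation}

Now let $\Phi$ be irreducible of rank $3$. Suppose first that it has no flat of type $B_2$, and take $\Phi_0$ of type $A_2$. Its roots represent all nonzero classes of even degree in $\Lambda/2\Lambda$. By \eqref{eq:mod2}, $\Phi_2=\emptyset$ and $|\Phi_1|\le4$. By Lemma~\ref{le:P} and \eqref{eq:mod2}, $P$ is a polygon whose sides are roots. So it is a triangle or a rhombus, and $\Phi$ is $A_3$ or $D_3^1$.

Otherwise take $\Phi_0=\{\pm e_1,\pm e_2,\pm e_1\pm e_2\}$. The functions $x_1,x_2,x_1\pm x_2$ are coweights. By (c), the set $\Phi_1$ has diameter at most $2$ in the $\ell^1$-norm, and $\gamma-2\beta$ has even coordinate sum for $\gamma\in\Phi_2$, $\beta\in\Phi_1$.

Suppose that two points of $\Phi_1$ differ by some $2e_i$, say $\beta\pm e_1\in\Phi_1$. Then $\beta\in\Phi_1$ by \eqref{eq:mod2}, and $\Phi_1\subset\{\beta,\beta\pm e_1,\beta\pm e_2\}$. By (c) we have $\Phi_2\subset2\Lambda$, so $\Phi_2=\emptyset$. The polygon of the flat spanned by $\beta$ and $e_2$ has vertices $e_1\pm\beta$ and $e_1\pm e_2$. By (a), both $\beta\pm e_2$ are roots. Thus $\Phi=B_3$.

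In the remaining case $\Phi_1$ consists of three or four vertices of a unit square. We may assume that it contains $\beta,\beta+e_1,\beta+e_2$. The only possible element of $\Phi_2$ is $\gamma=2\beta+e_1+e_2$. We claim that $\beta+e_1+e_2$ is a root. If $\gamma\in\Phi$, this follows from \eqref{eq:mod2} applied to $\gamma$ and $e_1+e_2$. If neither vector is a root, the polygon of the flat spanned by $\beta$ and $e_1$ has vertices $e_2\pm e_1$ and $e_2+\beta$. Then $\beta-e_1$ is a root by (a), a contradiction. So $\Phi$ is $C_3$ if $\gamma\in\Phi$, and $D_3^2$ otherwise.
\end{proof}

\begin{lem}\label{le:step}
If $\Phi$ is irreducible and $\Phi_0=D_m^k$, where $m\ge3$ and $0<k<m$, then $\Phi$ has type $D_{m+1}^k$ or $D_{m+1}^{k+1}$.
\end{lem}

\begin{proof}
The lattice $\Lambda_0\subset\bz^m$ consists of the vectors with even coordinate sum. Let $N\subset\{1,\dots,m\}$ be a nonempty set whose complement either has at least two elements or equals $\{i\}$ with $i\le k$. Then all $\sum_{i\in N}\pm x_i$ are coweights. By Lemma~\ref{le:P}(c),
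\begin{equation}\label{eq:N}
\sum_{i\in N}|d_i|\le2\qquad\text{for all }d\in\Phi_1-\Phi_1 .
\end{equation}

\emph{Step 1: for a suitable identification of $\Phi_0$ with $D_m^k$, the set $\Phi_1$ has $\ell^1$-diameter at most $2$.}

For $m\ge4$, use $N=\{2,\dots,m\}$ and $N=\{1,j\}$. If $\|d\|_1\ge4$, the first gives $|d_1|\ge2$. The others then give $d=\pm2e_1$, a contradiction. Since $\|d\|_1$ is even, $\|d\|_1\le2$.

For $(m,k)=(3,2)$, use $N=\{1,3\}$ and $N=\{2,3\}$. If $\|d\|_1\ge4$, then $d=(\pm2,\pm2,0)$. The midpoint $p$ of two points of $\Phi_1$ with this difference lies in $\Lambda$. By \eqref{eq:N}, every $x\in\Phi_1-p\subset\Lambda_0$ satisfies $|x_i|+|x_3|\le1$ for $i=1,2$. By parity $x_3=0$, which contradicts (b).

For $(m,k)=(3,1)$, put $f_1=e_1$ and $f_2,f_3=(e_2\pm e_3)/2$. Then $\Phi_0=\{\pm2f_i,\ \pm f_1\pm f_2\pm f_3\}$ is symmetric in the $f_i$, and the three coordinates in this basis are coweights. By (c), $\Phi_1$ lies in a translate of $\{0,\pm1\}^3$. A coset of $\Lambda_0$ in $\bigoplus\bz f_i$ meets $\{0,\pm1\}^3$ in one of two kinds of sets. After a permutation of the $f_i$, the first is $\{\pm f_1,\pm f_2\pm f_3\}=\{\pm e_1,\pm e_2,\pm e_3\}$, as required.

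The second consists of the center and the vertices of the cube, and we exclude it. Each edge of the cube is cut out by a plane parallel to a flat of type $A_2$. By (b), $\Phi_1$ does not contain two adjacent vertices. Nor does it contain both ends of a face diagonal, since this would be an edge of $P$ not parallel to a root. So $\dim P\le1$, which contradicts (b).

\emph{Step 2: $\Phi_1=\{p\pm e_j\mid 1\le j\le m\}$ for some $p\in\Lambda\otimes\bq$.}

Some edge of $P$ is not orthogonal to $e_1$. It is parallel to $e_1$ or to some $e_1\pm e_j$. The flat spanned by $e_1$ and $e_j$ is irreducible, since $2e_1\in\Phi_0$. By (b), a translate of such a plane contains three points of $\Phi_1$. Two of them have first coordinates differing by an even number, so by Step 1 they have the form $p\pm e_i$. By Step 1 and parity, $\Phi_1\subset\{p\pm e_1,\dots,p\pm e_m\}$.

By (b), $\Phi_1$ contains a point of each of these $m$ pairs. Any three points taken from three different pairs span a plane parallel to a flat of type $A_2$, and this plane contains no other point $p\pm e_j$. By (b), if two of the three lie in $\Phi_1$, then so does the third. As $m\ge3$, all $2m$ points lie in $\Phi_1$.

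\emph{Step 3: $\Phi_2\subset\{2p\}$.}

Each $x_i$ is a coweight taking the value $2$ on $\Phi_1-\Phi_1$. For $\gamma\in\Phi_2$, (a) and (c) give $\gamma/2\in P\cap(p+\bz^m)=\{p\}\cup\Phi_1$. Since $\gamma$ is primitive, $\gamma=2p$. The lemma follows on putting $e_{m+1}=p$ and renumbering.
\end{proof}

\subsection{End of the proof of Theorem C}
The lattice $\Lambda$ is the direct sum of the lattices of the irreducible components, so we may assume that $\Phi$ is irreducible. If all flats of rank at most $3$ are ordinary root systems, then so is $\Phi$, by \S\ref{ss:cryst}. It is classical by Theorem B. Otherwise, by Lemma~\ref{le:rank3}, $\Phi$ has a flat of type $D_3^1$ or $D_3^2$. Join this flat to $\Phi$ by a chain of irreducible flats of consecutive ranks. Applying Lemma~\ref{le:step} at each step, we get $\Phi=D_n^k$ with $0<k<n$. \qed

\section{The Bethe bundle and the log canonical embedding}

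We return to an arbitrary toric arrangement. Let $D=X\setminus T^{reg}$, and let $\mathcal Q$ be the pullback of the tautological bundle under $\opsi$. For root systems, part (1) below is \cite[Theorem B]{ir}, which follows \cite{afv1}. Part (2) is the toric analogue of \cite[Theorem 2.2]{hkt}.

\begin{thm}
\begin{enumerate}
\item The pair $(X,D)$ is log canonical, and $\mathcal Q\simeq T_X(-\log D)$.
\item The line bundle $\cO(K_X+D)\simeq\opsi^*\cO(1)$ is very ample.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{pr:X} and Lemma~\ref{le:chart}, the product of $(X,D)$ with a torus is locally isomorphic to a normal toric variety with its boundary. So $(X,D)$ is log canonical, and the reflexive sheaf $\Omega_X^1(\log D)$ is locally free. In the notation of Lemma~\ref{le:chart},
$$\bigwedge_{a\in E}d\log x_a=\pm\bigwedge_{b\in B}d\log\chi_b\wedge\bigwedge_{a\notin B}d\log f_a .$$
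Hence, in the chart of a basis $B\subset\cA_y$, the sheaf $\cO(K_X+D)$ is generated by $z_B^{-1}$ times the invariant volume form of $T$. Up to a unit, this is the wedge product of the forms $d\log z_b$, $b\in B$, and the forms $d\log e^\mu$, with $\mu$ in a basis of $\Lambda'$. So these forms are a local basis of $\Omega^1_X(\log D)$.

Regard $h\mapsto BH(C,h)$ as a $V$-valued one-form on $T^{reg}$. Its components are the invariant one-forms and the forms $-d\log z_a$. It therefore defines a surjection $V^*\otimes\cO_X\to\Omega_X^1(\log D)$. The dual subbundle of $V\otimes\cO_X$ agrees with $\mathcal Q$ on $T^{reg}$, and hence everywhere.

(2) Taking determinants, we get $\cO(K_X+D)\simeq\opsi^*\cO(1)\simeq\cL\cO_X$. For independent $I$, put $\Pi_I=\Lambda\cap\sum_{a\in I}[0,1]\chi_a$. Consider the functions $e^\mu z_I^{-1}$ with $\mu\in\Pi_I$. Up to constants, this family does not change when some $u_a$ is inverted. If all $\chi_a$ lie in $\sigma^\vee$, then these $e^\mu$ are regular on $\oT_\sigma$. So the functions are global sections of $\cL$. They include the Pl\"ucker coordinates, and hence define a morphism from $X$ to a projective space. It suffices to show that its scheme-theoretic fiber $N$ through any point $x=(y,G)$ is a reduced point.

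The fiber $N$ lies in a fiber of $\opsi$. By Proposition~\ref{pr:fibers}, $\pi$ identifies it with a finite subscheme of $\oT$ supported on the orbit of $y$. So $N\subset\oT_\sigma$ for a chamber $\sigma$, and we may assume that all $\chi_a\in\sigma^\vee$. Let $x$ lie in the chart of $B\subset\cA_y$. All functions $e^\mu z_B/z_I$ with $\mu\in\Pi_I$ are constant on $N$. Taking $I=B$, we see that the $u_b$ are nonzero constants. Taking $I=B\cup\{a\}$ and $\mu=0$, we see that $z_a$ is a nonzero constant for $a\notin F_y$. Therefore $e^\mu$ is constant for all $\mu\in\Pi_I$ with $I\supset B$.

Let $\mu\in\sigma^\vee\cap\Lambda$. By Carath\'eodory's theorem applied modulo $\bq B$, there is an independent $I\supset B$ such that $\mu=\sum_{a\in I}k_a\chi_a$ with $k_a\ge0$ for $a\notin B$. Then $\mu\in\sum_a\lfloor k_a\rfloor\chi_a+\Pi_I$, so $e^\mu$ is constant on $N$. These monomials span the coordinate ring of $\oT_\sigma$, so $N$ is a reduced point.
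\end{proof}

Thus $X$ is the log canonical model of $T^{reg}$, and $\cB$ is a linear projection of its log canonical embedding. Theorem A(2) says exactly when this projection is an isomorphism.

\end{document}
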